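\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\rmd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{rem}[definition]{Remark}

\title{On collisions of quasi-geostrophic point vortices\\ in domains with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the point vortex system of the generalised surface quasi-geostrophic (SQG) equation in a planar domain. Collisions are known to be improbable for Euler vortices in smooth bounded domains, and for quasi-geostrophic vortices when there is no boundary. We prove that they are improbable for quasi-geostrophic vortices in the presence of a boundary. In particular, in every bounded finitely connected domain almost every configuration has a global solution. The number of vortices, their intensities and the order $s\in(0,1)$ of the equation are arbitrary, and the boundary needs no regularity.

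We also bound the measure of the configurations that come within a given distance of a collision. The rate depends on the area of a boundary layer and not on the strength of the singularity.

Finally, we treat exterior domains under the usual non-neutrality hypothesis, and we show that in a domain of finite area the Liouville operator is essentially self-adjoint.
\end{abstract}

\section{Introduction}
Let $\Omega\subsetneq\R^2$ be open and let $0<s<1$. The generalised surface quasi-geostrophic equation in $\Omega$ is
\begin{equation}\label{gSQG}\tag{gSQG}
\partial_t\vartheta+u\cdot\nabla\vartheta=0,\qquad u=\nabla^\perp(-\Delta_\Omega)^{-s}\vartheta,
\end{equation}
where $\Delta_\Omega$ is the Dirichlet Laplacian. The value $s=1/2$ gives the SQG equation, studied in bounded domains by Constantin \& Nguyen \cite{CN} among others. The limiting value $s=1$ corresponds to the Euler equation.

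Write $p^\Omega_t$ for the Dirichlet heat kernel and put $\alpha=2-2s$. The kernel of $(-\Delta_\Omega)^{-s}$ is
\begin{equation}\label{green}
G(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}p_t^\Omega(x,y)\,\rmd t
=\frac{\kappa}{\abs{x-y}^{\alpha}}-h(x,y),\qquad \kappa=\frac{\Gamma(1-s)}{4^s\pi\Gamma(s)},
\end{equation}
where $h$ is smooth on $\Omega\times\Omega$. Point vortices with intensities $a_1,\dots,a_N\in\R\setminus\set{0}$ move according to
\begin{equation}\label{PV}\tag{PV}
\dot x_i=b_i(\mathbf x):=\frac1{a_i}\nabla^\perp_{x_i}H(\mathbf x),\qquad
H(\mathbf x)=\sum_{i<j}a_ia_jG(x_i,x_j)-\frac12\sum_i a_i^2h(x_i,x_i).
\end{equation}
The phase space $\D$ consists of the $\mathbf x=(x_1,\dots,x_N)\in\Omega^N$ with distinct entries. On $\D$ the vector field $b$ is smooth and divergence free. Each $\mathbf x\in\D$ therefore has a unique maximal solution $X(t,\mathbf x)$, and this local flow preserves both $H$ and Lebesgue measure.

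The field is singular where two vortices meet and where a vortex meets the boundary. We write
\[
d(x)=\dist(x,\R^2\setminus\Omega),\qquad r_{ij}=\abs{x_i-x_j},\qquad
\sigma(\mathbf x)=\min\Big\{\min_i d(x_i),\ \min_{i\ne j}r_{ij}\Big\},
\]
and we denote the Lebesgue measure of a set by $\abs{\,\cdot\,}$.

\begin{definition}
A configuration $\mathbf x\in\D$ \emph{leads to a collision} if its maximal forward interval of existence $[0,T^*)$ is finite and $X(\cdot,\mathbf x)$ is bounded on $[0,T^*)$.
\end{definition}

In that case $\sigma(X(t,\mathbf x))\to0$ as $t\to T^*$. Three quasi-geostrophic vortices in the plane can collide (see Badin \& Barry \cite{BB}), so the natural well-posedness question for \eqref{PV} is whether collisions are confined to a null set of data. Our main result answers it.

\begin{theorem}\label{main}
Let $0<s<1$ and $a_1,\dots,a_N\in\R\setminus\set0$. Suppose that for some $r_0>0$
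\begin{equation}\label{thick}
\text{every connected component of $\R^2\setminus\Omega$ has diameter at least $r_0$.}
\end{equation}
\begin{enumerate}[label=\textup{\roman*)}]
\item\label{p1} The set of configurations that lead to a collision has measure zero.
\item\label{p2} If $\abs\Omega<\infty$, then almost every solution of \eqref{PV} exists for all $t\in\R$. Moreover, for each $E>0$ there is a constant $C$ such that, for all $T>0$ and $0<\eps<1/C$, the set
\[
B(\eps)=\set{\mathbf x\in\D : \abs{H(\mathbf x)}\le E,\ \ \sigma(X(t,\mathbf x))\le\eps\ \text{for some}\ t\in[0,T]}
\]
satisfies
\begin{equation}\label{rate}
\abs{B(\eps)}\le C(1+T)\log\frac1\eps\,\Big(\eps^2+\abs{\set{x\in\Omega:\eps\le d(x)\le C\eps}}\Big).
\end{equation}
\item\label{p3} If $\R^2\setminus\Omega$ is compact and
\begin{equation}\label{nonneutral}
\sum_{i\in I}a_i\neq0\qquad\text{for every non-empty } I\subset\set{1,\dots,N},
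\end{equation}
then almost every solution of \eqref{PV} exists for all $t\in\R$.
\end{enumerate}
\end{theorem}

Condition \eqref{thick} allows corners, cusps, slits, fractal curves and even boundaries of positive area.

\begin{rem}
Almost every solution is global in every bounded finitely connected domain. Indeed, such a domain satisfies \eqref{thick} once finitely many punctures are filled in, and filling them in does not change the heat kernel. The trajectories on which a vortex meets a given point pass through a submanifold of codimension two, so they form a null set.
\end{rem}

If $\Omega$ is bounded and $\partial\Omega$ has upper box-counting dimension $\dim_{\rm B}\partial\Omega$, then the $\eps$-neighbourhood of $\partial\Omega$ has area $O(\eps^\eta)$ for every $\eta<2-\dim_{\rm B}\partial\Omega$. Hence \eqref{rate} has the following immediate consequence.

\begin{proposition}
If $\Omega$ is bounded and satisfies \eqref{thick}, then $\abs{B(\eps)}=O\big((1+T)\eps^\eta\big)$ as $\eps\to0$, for every $\eta<2-\dim_{\rm B}\partial\Omega$ and every $s\in(0,1)$.
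\end{proposition}

We review earlier results in Section \ref{sec:earlier}. In Section \ref{sec:kernels} we isolate the properties of $G$ that are needed, and in Section \ref{sec:avoid} we describe the method. The proofs are in Section \ref{sec:proofs}.

\subsection{Improbability of collisions}\label{sec:earlier}
For Euler vortices, almost everywhere global existence goes back to D\"urr \& Pulvirenti \cite{DP}. Marchioro \& Pulvirenti proved it in the disc \cite{MP84}, and in the plane under hypothesis \eqref{nonneutral} \cite[Chapter 4]{MP94}. General bounded domains with $C^{2,\gamma}$ boundary were treated by Donati \cite{Donati}. For recent work on the exceptional Euler trajectories near a wall see Yang \cite{Yang}.

For $s<1$, Flandoli \& Saal \cite{FS} considered the modified SQG equations on the torus. In the plane, Geldhauser \& Romito \cite{GR} proved almost everywhere global existence for $s>1/2$ under \eqref{nonneutral}. Godard-Cadillac \cite{GC} extended this to all $s\in(0,1)$ and allowed the total intensity to vanish. We know of no earlier result for $s<1$ in a domain with boundary, even for the disc.

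Godard-Cadillac also conjectured that in the plane no hypothesis on the intensities is needed. The difficulty there is escape to infinity in finite time, and we do not settle that conjecture. The same difficulty is the reason for the hypothesis \eqref{nonneutral} in part \ref{p3}.

\subsection{Admissible kernels}\label{sec:kernels}
The proof uses three properties of the kernel and no upper bound on $\alpha$.

\begin{definition}\label{def:adm}
Let $\alpha,\kappa>0$ and let $h\in C^\infty(\Omega\times\Omega)$ be symmetric. The kernel $G(x,y)=\kappa\abs{x-y}^{-\alpha}-h(x,y)$ is \emph{admissible} if there are $A\ge1$ and $d_0>0$ such that
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} $0\le h(x,y)\le\kappa\abs{x-y}^{-\alpha}$,
\item\label{K2} $h(x,x)\ge A^{-1}d(x)^{-\alpha}$ whenever $d(x)\le d_0$,
\item\label{K3} for all multi-indices $\beta,\gamma$ and all $x,y\in\Omega$,
\[
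\abs{\partial_x^\beta\partial_y^\gamma h(x,y)}\le
\frac{A^{1+\abs\beta+\abs\gamma}\,\beta!\,\gamma!}{\max\set{d(x),d(y)}^{\alpha}\;d(x)^{\abs\beta}\,d(y)^{\abs\gamma}}.
\]
\end{enumerate}
\end{definition}

Theorem \ref{main} follows from the next two statements.

\begin{theorem}\label{general}
Let $\Omega\subsetneq\R^2$ be open and let $G$ be admissible, with any $\alpha>0$. Then conclusions \ref{p1}, \ref{p2} and \ref{p3} of Theorem \ref{main} hold for the system \eqref{PV} with kernel $G$.
\end{theorem}

\begin{proposition}\label{prop:adm}
Let $0<s<1$ and $\alpha=2-2s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \eqref{thick} holds, then the kernel \eqref{green} is admissible.
\item If $\Omega$ is a bounded Lipschitz domain, then the Green function of the integral fractional Laplacian $(-\Delta)^s$ with zero exterior data is admissible.
\end{enumerate}
\end{proposition}

Part (b) shows that in Lipschitz domains the results also hold for the other standard definition of the fractional Laplacian.

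\subsection{Avoidance}\label{sec:avoid}
A measure-preserving flow avoids a set if the flux into small neighbourhoods of that set tends to zero. Aizenman \cite{Aizenman} bounded this flux using the integrability of the vector field. Miot \& Sharples \cite{MS} showed that it suffices to control the component of the field along the gradient of the distance function. Lemma \ref{lem:cross} below is a version of this estimate.

For \eqref{PV} the relevant component is $b\cdot\nabla r_{12}$, and the direct interaction of the pair does not contribute to it. The boundary does contribute, and a scaling count shows the difficulty. Take two vortices at a distance of order $\eps$ from each other and from a smooth wall. Such pairs occupy a volume of order $\eps^3$, and $b\cdot\nabla r_{12}$ has order $\eps^{-1-\alpha}$ there. The flux across $\set{\eps\le r_{12}\le2\eps}$ therefore has order $\eps^{1-\alpha}$. This does not tend to zero for SQG, or for any $s\le1/2$, and a rough wall makes it larger.

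We restrict the flux to an energy band $\set{\abs H\le E}$, in the spirit of the work of Fleischer \& Knauf \cite{FK} on the $n$-body problem. One cannot simply estimate the volume of the band, because near a rough wall the critical points of $H$ may be very degenerate. Instead we use the fact that $r_{12}\,b\cdot\nabla r_{12}$ is a constant multiple of $\partial_\theta H$, where $\theta$ is the angle through which the pair is rotated about its centre of vorticity. The flux within the band is then controlled by the total variation in $\theta$ of $H$ truncated at $\pm E$. This counts how often $H$ crosses the band, however fast it does so. By analyticity the count is $O(\log\frac1\eps)$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Estimates on the kernels}
\begin{proof}[Proof of Proposition \ref{prop:adm}]
Throughout we put $D=\max\set{d(x),d(y)}$.

(a) Let $p_t(w)=(4\pi t)^{-1}e^{-\abs w^2/4t}$. Let $W$ be Brownian motion with generator $\Delta$, and let $\tau$ be its exit time from $\Omega$. The kernel $p^\Omega_t$ is symmetric and non-negative, and Hunt's formula \cite[Chapter 2]{CZ} states that
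\begin{equation}\label{hunt}
k(t,x,y):=p_t(x-y)-p_t^\Omega(x,y)=\mathbb E_x\big[p_{t-\tau}(W_\tau-y);\ \tau<t\big].
\end{equation}
Since $h=\Gamma(s)^{-1}\int_0^\infty t^{s-1}k\,\rmd t$ and $0\le k\le p_t(x-y)$, property \ref{K1} holds.

As $\abs{W_\tau-y}\ge d(y)$, formula \eqref{hunt} gives $k\le\sup_{0<u\le t}(4\pi u)^{-1}e^{-d(y)^2/4u}$. Thus $k\le Cd(y)^{-2}$, and $k\to0$ locally uniformly as $t\to0$. By symmetry and the bound $k\le(4\pi t)^{-1}$,
\begin{equation}\label{kbound}
0\le k(t,x,y)\le\frac{C}{t+D^2}.
\end{equation}
Extend $k$ by zero to $t\le0$. The extension solves the heat equation in $(t,x)$ and in $(t,y)$ on $\R\times\Omega\times\Omega$, and hence is smooth.

We recall the interior estimate for a solution $v$ of the heat equation on the cylinder $Q=(t-r^2,t]\times B(x,r)$:
\[
\abs{\partial_x^\beta v(t,x)}\le C^{1+\abs\beta}\beta!\,r^{-\abs\beta}\sup_Q\abs v.
\]
Apply it to $k$ in $y$ with $r=d(y)/2$, and then to $\partial_y^\gamma k$ in $x$ with $r=d(x)/2$. Only times $t'\ge t-D^2/2$ are involved, and $D$ decreases at most by a factor of two on these cylinders. So \eqref{kbound} gives, for $t>0$,
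\[
\abs{\partial_x^\beta\partial_y^\gamma k(t,x,y)}\le
\frac{C^{1+\abs\beta+\abs\gamma}\beta!\,\gamma!}{(t+D^2)\,d(x)^{\abs\beta}d(y)^{\abs\gamma}}.
\]
Since $\int_0^\infty t^{s-1}(t+D^2)^{-1}\rmd t=C_sD^{-\alpha}$, property \ref{K3} follows.

For \ref{K2}, let $d=d(x)\le r_0/5$. Let $K$ be the component of $\R^2\setminus\Omega$ containing a point nearest to $x$. By \eqref{thick}, $K$ meets both $\overline{B(x,d)}$ and the complement of $\overline{B(x,2d)}$. Consider the event that, before time $d^2$ and before leaving $B(x,2d)$, the path of $W$ traces a closed curve in $\set{d<\abs{w-x}<2d}$ that separates the two boundary circles. By the support theorem and scaling, this event has a probability $q>0$ independent of $x$ and $d$. Since $K$ is connected, such a curve meets $K$. On this event, therefore, $\tau\le d^2$ and $\abs{W_\tau-x}\le2d$. From \eqref{hunt},
\[
k(t,x,x)\ge\frac{q}{12\pi e\,d^2}\qquad\text{for }2d^2\le t\le3d^2.
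\]
Integrating against $t^{s-1}$ gives \ref{K2}.

(b) Let $Y$ be the isotropic $2s$-stable process and let $\tau=\inf\set{t\ge0:Y_t\notin\Omega}$. We use two classical facts \cite{Bogdan}. First, the Green function is symmetric and non-negative, and equals $\kappa\abs{x-y}^{-\alpha}-h(x,y)$ with
\[
h(u,y)=\kappa\,\mathbb E_u\abs{Y_\tau-y}^{-\alpha},\qquad u\in\R^2,\ y\in\Omega.
\]
Second, with $r=d(x)/2$, the exit position from $B(x,r)$ of the process started at $x'\in B(x,r)$ has density
\[
P(x',u)=c_s\left(\frac{r^2-\abs{x'-x}^2}{\abs{u-x}^2-r^2}\right)^{s}\frac1{\abs{x'-u}^2},\qquad\abs{u-x}>r.
\]
By the strong Markov property, $h(x',y)=\int P(x',u)h(u,y)\,\rmd u$.

The first fact gives \ref{K1}, the bound $h(x,y)\le\kappa D^{-\alpha}$, and
\[
\abs{\partial_y^\gamma h(u,y)}\le C^{1+\abs\gamma}\gamma!\,d(y)^{-\abs\gamma}h(u,y).
\]
The function $P(\cdot,u)$ extends holomorphically to $\abs{x'-x}<r/4$ with modulus at most $CP(x,u)$. Cauchy's estimates then give $\lvert\partial^\beta_{x'}P(x,u)\rvert\le C^{1+\abs\beta}\beta!\,r^{-\abs\beta}P(x,u)$. Differentiating under the integral yields \ref{K3}. Finally, $h(u,x)=\kappa\abs{u-x}^{-\alpha}$ for $u\notin\Omega$, so
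\[
h(x,x)\ge c\,d(x)^{-2-\alpha}\abs{B(x,2d(x))\setminus\Omega}.
\]
The exterior cone condition now gives \ref{K2}.
\end{proof}

\subsection{Geometry of an energy band}
From now on $G$ is admissible and $E>0$ is fixed. Constants may depend on $G$, $\Omega$, $E$ and the intensities, but never on $\eps$ or $T$. Define
\[
m(\mathbf x)=\min\set{r_{ij}: i\neq j,\ a_ia_j>0},
\]
with $m=\infty$ if no two intensities have the same sign.

The next lemma says that on an energy band $m$ controls every singular distance, and that a close pair never occurs on its own.

\begin{lemma}\label{lem:energy}
There are $\eps_0\in(0,1/2)$ and $\Lambda\ge1$ with the following property. If $0<\eps\le\eps_0$, $\abs{H(\mathbf x)}\le E$ and $m(\mathbf x)\ge\eps$, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma(\mathbf x)\ge\eps/\Lambda$;
\item if also $r_{ij}\le2\eps$ for some pair $i\ne j$, then either $d(x_k)\le\Lambda\eps$ for some $k$, or $r_{kl}\le\Lambda\eps$ for some pair $\set{k,l}\ne\set{i,j}$.
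\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{K1},
\[
\sum_{\substack{i<j\\ a_ia_j<0}}\abs{a_ia_j}G(x_i,x_j)+\frac12\sum_ia_i^2h(x_i,x_i)
=\sum_{\substack{i<j\\ a_ia_j>0}}a_ia_jG(x_i,x_j)-H(\mathbf x)\le C\eps^{-\alpha},
\]
and every term on the left is non-negative. Hence \ref{K2} gives $d(x_i)\ge c\eps$ for all $i$. Then \ref{K3} gives $h(x_i,x_j)\le C\eps^{-\alpha}$. For a pair with $a_ia_j<0$ we obtain
\[
\kappa r_{ij}^{-\alpha}=G(x_i,x_j)+h(x_i,x_j)\le C\eps^{-\alpha},
\]
which proves (a).

For (b), let $\sigma'$ be the smallest of the distances listed there. By \ref{K3},
\[
\abs{H(\mathbf x)-\kappa a_ia_jr_{ij}^{-\alpha}}\le C(\sigma')^{-\alpha}.
\]
Therefore $\kappa\abs{a_ia_j}(2\eps)^{-\alpha}\le E+C(\sigma')^{-\alpha}$. If $\eps_0$ is small, $E$ is at most half of the left-hand side, and (b) follows.
\end{proof}

\subsection{The flux estimate}
Fix $\rho\in[1,\infty]$, where $\rho=\infty$ is allowed only if $\abs\Omega<\infty$, and put $\Omega_\rho=\Omega\cap B(0,\rho)$. Constants may now depend on $\rho$ as well. For a pair with $a_ia_j>0$ let
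\[
\Sigma_{ij}(\eps)=\set{\mathbf x\in\D\cap\Omega_\rho^N:\abs{H(\mathbf x)}\le E,\ m(\mathbf x)\ge\eps,\ r_{ij}\le2\eps}.
\]
Let $F(\eps)$ be the set of $\mathbf x\in\D$ with $\abs{H(\mathbf x)}\le E$ and $m(\mathbf x)\ge2\eps$ whose solution reaches $\set{m\le\eps}$ by time $T$ without leaving $\Omega_\rho^N$.

\begin{lemma}\label{lem:cross}
We have
\[
\abs{F(\eps)}\le\frac T\eps\sum_{\substack{i<j\\ a_ia_j>0}}\int_{\Sigma_{ij}(\eps)}\abs{b\cdot\nabla r_{ij}}\,\rmd\mathbf x.
\]
\end{lemma}

\begin{proof}
Put $g=\sum\abs{b\cdot\nabla r_{ij}}\mathbf 1_{\Sigma_{ij}(\eps)}$, summed over the same pairs, and let $\mathbf x\in F(\eps)$. The function $t\mapsto m(X(t,\mathbf x))$ is locally Lipschitz. Wherever it is differentiable, its derivative equals $b\cdot\nabla r_{ij}$ for a pair attaining the minimum. It crosses $[\eps,2\eps]$ while the solution is in $\Omega_\rho^N$, so
\[
\eps\le\int_0^{\min\set{T,T^*(\mathbf x)}}g(X(t,\mathbf x))\,\rmd t.
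\]
For each $t$ the map $X(t,\cdot)$ is injective and preserves measure on its domain. By Tonelli's theorem, the integral of the right-hand side over $\mathbf x\in\D$ is at most $T\int g$.
\end{proof}

To bound these integrals we replace an analytic function by a Taylor polynomial, whose number of oscillations is limited by its degree. This device is classical; see for instance Yomdin \cite{Yomdin}.

\begin{lemma}\label{lem:TV}
Let $f$ be holomorphic in the disc $\set{\abs{\theta-\theta_0}<4\delta}$, where $\theta_0\in\R$. Suppose that $f$ is real on the real axis and that $\abs f\le M$, with $M\ge2$. Then for every interval $J\subset\R$ of length $\ell$,
\[
\int_{\theta_0-\delta}^{\theta_0+\delta}\abs{f'(\theta)}\,\mathbf 1_{J}(f(\theta))\,\rmd\theta\le2+(\ell+2)\lceil\log_2M\rceil.
\]
\end{lemma}

\begin{proof}
The integral is invariant under affine changes of $\theta$, so assume $\theta_0=0$ and $\delta=1$. Let $P$ be the Taylor polynomial of $f$ of degree $n=\lceil\log_2M\rceil$. The $k$th Taylor coefficient has modulus at most $M4^{-k}$, so on $[-1,1]$
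\[
\abs{f-P}+\abs{f'-P'}\le M\sum_{k>n}(k+1)4^{-k}\le M2^{-n}\le1.
\]
Let $J'$ be the closed $1$-neighbourhood of $J$. The integral in the statement is at most $2+\int_{-1}^1\abs{P'}\mathbf 1_{J'}(P)\,\rmd\theta$. Now $[-1,1]$ splits into at most $n$ intervals on which $P$ is monotone, and each contributes at most $\ell+2$.
\end{proof}

Define the area of the boundary layer at scale $\eps$ by
\[
V(\eps)=\abs{\set{x\in\Omega_{\rho+1}:\frac{\eps}{2\Lambda}\le d(x)\le2\Lambda\eps}}.
\]

\begin{proposition}\label{prop:flux}
For $0<\eps\le\eps_0$,
\begin{equation}\label{Fbound}
\abs{F(\eps)}\le CT\log\frac1\eps\,\big(\eps^2+V(\eps)\big).
\end{equation}
\end{proposition}

\begin{proof}
We estimate one term in Lemma \ref{lem:cross}. After relabelling, the pair is $(1,2)$, with $a_1a_2>0$.

\emph{Step 1: coordinates.} Put $\mu_i=a_i/(a_1+a_2)\in(0,1)$ for $i=1,2$, and write
\[
x_1=z+\mu_2w,\qquad x_2=z-\mu_1w,\qquad w=r(\cos\theta,\sin\theta),\qquad\mathbf y=(x_3,\dots,x_N).
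\]
Then $r=r_{12}$ and $\rmd\mathbf x=r\,\rmd r\,\rmd\theta\,\rmd z\,\rmd\mathbf y$. Since $\nabla_w=\mu_2\nabla_{x_1}-\mu_1\nabla_{x_2}$, the equations \eqref{PV} give
\[
\dot w=\nu\,\nabla_w^\perp H,\qquad\nu=\frac1{a_1}+\frac1{a_2}.
\]
Hence $\abs{b\cdot\nabla r_{12}}=\abs\nu\abs{\partial_\theta H}/r$. Let $S=S(r,z,\mathbf y)$ be the set of angles for which $\mathbf x\in\Sigma_{12}(\eps)$. Then
\begin{equation}\label{fluxformula}
\int_{\Sigma_{12}(\eps)}\abs{b\cdot\nabla r_{12}}\,\rmd\mathbf x
=\abs\nu\int_\eps^{2\eps}\iint\left(\int_{S}\abs{\partial_\theta H}\,\rmd\theta\right)\rmd z\,\rmd\mathbf y\,\rmd r.
\end{equation}

\emph{Step 2: the angular integral.} We claim that, uniformly in $(r,z,\mathbf y)$,
\begin{equation}\label{angular}
\int_S\abs{\partial_\theta H}\,\rmd\theta\le C\log\frac1\eps.
\end{equation}
Let $\theta_0\in S$. By Lemma \ref{lem:energy}(a), at $\theta=\theta_0$ all the distances $d(x_k)$ and $r_{kl}$ are at least $\eps/\Lambda$.

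By \ref{K3}, $h$ is real analytic. Its Taylor series at $(x,y)$ converges for complex increments whose coordinates have modulus at most $d(x)/2A$ and $d(y)/2A$ respectively, and the sum is bounded there by $16A\max\set{d(x),d(y)}^{-\alpha}$. Likewise, for $v_0\in\R^2\setminus\set0$ the function $(v_1^2+v_2^2)^{-\alpha/2}$ is holomorphic and bounded by $C\abs{v_0}^{-\alpha}$ on $\set{v\in\mathbb C^2:\abs{v-v_0}<\abs{v_0}/4}$.

For complex $\theta$ with $\abs{\theta-\theta_0}\le1$, the points $x_1$ and $x_2$ move by at most $C\eps\abs{\theta-\theta_0}$, because $r\le2\eps$. The other vortices do not move. There is therefore a $\delta>0$, independent of $\eps,r,z,\mathbf y$ and $\theta_0$, such that $\theta\mapsto H$ extends holomorphically to $\abs{\theta-\theta_0}<4\delta$ with modulus at most $C\eps^{-\alpha}$.

Lemma \ref{lem:TV} with $J=[-E,E]$ bounds the integral over $S\cap[\theta_0-\delta,\theta_0+\delta]$ by $C\log\frac1\eps$. Cover the circle by $\lceil2\pi/\delta\rceil$ arcs of length $\delta$, and choose a point $\theta_0\in S$ in each arc that meets $S$. Summing gives \eqref{angular}.

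\emph{Step 3: the remaining variables.} Fix $r\in[\eps,2\eps]$ and let $Z$ be the set of $(z,\mathbf y)$ for which $S\ne\emptyset$. We claim that
\begin{equation}\label{Zbound}
\abs Z\le C\big(\eps^2+V(\eps)\big).
\end{equation}
Write $U^\eta$ for the $\eta$-neighbourhood of a set $U\subset\R^2$. Then
\[
\lvert U^{2\eps}\rvert\le C\lvert U^{\eps/2\Lambda}\rvert.
\]
To see this, take a maximal $\eps/\Lambda$-separated subset of $U$. The discs of radius $\eps/2\Lambda$ about its points are disjoint, and those of radius $3\eps$ cover $U^{2\eps}$. Applying this inequality to
\[
U_1=\set{x\in\Omega_\rho:d(x)\ge\eps/\Lambda},\qquad U_2=\set{x\in U_1:d(x)\le\Lambda\eps}
\]
gives $\lvert U_1^{2\eps}\rvert\le C\abs{\Omega_{\rho+1}}$ and $\lvert U_2^{2\eps}\rvert\le CV(\eps)$.

The point $z$ lies within $2\eps$ of both $x_1$ and $x_2$, so $Z\subset U_1^{2\eps}\times\Omega_\rho^{N-2}$. By Lemma \ref{lem:energy}(b), each point of $Z$ also satisfies one of the following conditions:
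\begin{itemize}
\item $z\in U_2^{2\eps}$, or $x_k\in U_2$ for some $k\ge3$;
\item $\abs{x_k-z}\le(\Lambda+2)\eps$ for some $k\ge3$, or $r_{kl}\le\Lambda\eps$ for some $3\le k<l$.
\end{itemize}
Within $U_1^{2\eps}\times\Omega_\rho^{N-2}$, the first condition defines a set of measure at most $CV(\eps)$, and the second a set of measure at most $C\eps^2$. This proves \eqref{Zbound}.

By \eqref{angular} and \eqref{Zbound}, the integral \eqref{fluxformula} is at most $C\eps\log\frac1\eps\,(\eps^2+V(\eps))$. Lemma \ref{lem:cross} now gives \eqref{Fbound}.
\end{proof}

\subsection{Global existence}
For exterior domains we need to know that solutions stay bounded. We adapt the induction on clusters of Marchioro \& Pulvirenti \cite[Chapter 4]{MP94} (see also \cite{GC}) to include an obstacle.

\begin{lemma}\label{lem:bounded}
Suppose that $\R^2\setminus\Omega$ is compact and that \eqref{nonneutral} holds. Then every solution of \eqref{PV} is bounded on each bounded part of its interval of existence.
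\end{lemma}

\begin{proof}
Treat $\R^2\setminus\Omega$ as one additional, motionless member of the system, at distance $d(x_i)$ from the $i$th vortex. Call a group of members \emph{isolated} on a time interval if it stays at distance at least $1$ from all the other members.

Fix $T>0$; in this proof the constants may depend on $T$. We show by induction that there are $0=C_0\le C_1\le\dots$ with the following property. If a group of $k$ members is isolated on $[t_0,t_1]$ and $t_1-t_0\le T$, then its vortices stay within $C_k$ of their positions at time $t_0$. The lemma follows by applying this to the whole system.

Let $L=2C_{k-1}+2$. Let $t_*$ be the first time at which the group can be divided into two non-empty parts at distance at least $L$, with $t_*=t_1$ if there is no such time. Before $t_*$, any two members of the group are joined by a chain of members with steps shorter than $L$.

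If the group contains the obstacle, its vortices stay within $kL$ of a fixed compact set until $t_*$. Otherwise they stay within $CkL$ of the centre $\sum a_ix_i/\sum a_i$ of the group, which is well defined by \eqref{nonneutral}. This centre has bounded speed. Indeed, the singular interactions inside the group cancel in pairs, and all the other terms are bounded by isolation and \ref{K3}. In both cases the displacements up to $t_*$ are bounded by a constant.

After $t_*$, both parts are isolated for as long as they are at distance at least $1$. During that time their vortices move by at most $C_{k-1}$, so the distance between the parts stays at least $2$. They therefore remain isolated until $t_1$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Each point of $\Omega_{\rho+1}$ belongs to a bounded number of the layers that define $V(2^{-n})$. Hence $\sum_nV(2^{-n})\le C\abs{\Omega_{\rho+1}}<\infty$. As the harmonic series diverges, $\liminf_n nV(2^{-n})=0$. Proposition \ref{prop:flux} then gives
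\begin{equation}\label{liminf}
\liminf_{n\to\infty}\abs{F(2^{-n})}=0.
\end{equation}

Let $\mathcal N$ be the set of $\mathbf x$ with $\abs{H(\mathbf x)}\le E$ and $T^*(\mathbf x)\le T$ whose solution stays in $\Omega_\rho^N$ on $[0,T^*)$. We claim that $\inf_{[0,T^*)}m(X(t,\mathbf x))=0$ for each $\mathbf x\in\mathcal N$. If not, Lemma \ref{lem:energy}(a) gives a lower bound $\sigma\ge\eta>0$ along the solution. The set $\set{x\in\Omega_\rho:d(x)\ge\eta}$ is bounded. For $\rho=\infty$ this holds because a set of finite area cannot contain infinitely many disjoint discs of radius $\eta$. The solution would then stay in a compact subset of $\D$ and extend beyond $T^*$, a contradiction.

Consequently each $\mathbf x\in\mathcal N$ belongs to $F(2^{-n})$ for all large $n$. By \eqref{liminf} and Fatou's lemma, $\abs{\mathcal N}=0$.

Taking the union over integer values of $E$, $T$ and $\rho$ proves \ref{p1}. If $\abs\Omega<\infty$, the choice $\rho=\infty$ shows that almost every solution exists for all positive times. Under the hypotheses of \ref{p3}, the same conclusion follows from \ref{p1} and Lemma \ref{lem:bounded}. Changing the sign of every $a_i$ reverses time, so in both cases almost every solution also exists for all negative times.

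It remains to prove \eqref{rate}. Take $\rho=\infty$ and suppose that $\eps':=2\Lambda\eps\le\eps_0$. By Lemma \ref{lem:energy}(a), the conditions $\abs H\le E$ and $\sigma\le\eps$ imply $m<\eps'$. Hence
\[
B(\eps)\subset F(\eps')\cup\set{\mathbf x\in\D: m(\mathbf x)<2\eps'}.
\]
The last set has measure at most $C\eps^2$. Since $V(\eps')=\abs{\set{x\in\Omega:\eps\le d(x)\le4\Lambda^2\eps}}$, estimate \eqref{rate} follows from \eqref{Fbound}.
\end{proof}

\subsection{Application to the Liouville operator}
Grotto \cite{Grotto} proved essential self-adjointness of the Liouville operator for Euler point vortices. Theorem \ref{general} gives the corresponding statement here by a standard argument. It means that the evolution of ensembles of vortices needs no boundary condition, either at collisions or at the wall.

\begin{corollary}
If $G$ is admissible and $\abs\Omega<\infty$, then the operator $\mathrm i\,b\cdot\nabla$ with domain $C_c^\infty(\D)$ is essentially self-adjoint in $L^2(\Omega^N)$.
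\end{corollary}

\begin{proof}
The operator is symmetric because $b$ is divergence free. It suffices to show that if $u\in L^2$ satisfies $b\cdot\nabla u=\pm u$ in the sense of distributions on $\D$, then $u=0$.

Let $\D_1$ be the open set of configurations whose solution exists on $[0,1]$, and let $\phi\in C_c^\infty(\D_1)$. For $0\le t\le1$ the function $\phi_t=\phi\circ X(-t,\cdot)$, extended by zero, belongs to $C_c^\infty(\D)$. Moreover,
\[
\frac{\rmd}{\rmd t}\int u\,\phi_t=-\int u\;b\cdot\nabla\phi_t=\pm\int u\,\phi_t.
\]
Hence $u\circ X(1,\cdot)=e^{\pm1}u$ almost everywhere on $\D_1$. By Theorem \ref{general}, both $\D_1$ and its image under $X(1,\cdot)$ have full measure. Composition with $X(1,\cdot)$ therefore preserves the $L^2$ norm, and so $u=0$.
\end{proof}

\section{Conclusion}
For every order $s\in(0,1)$, collisions of generalised SQG point vortices with each other and with the boundary are improbable. In domains of finite area that satisfy \eqref{thick}, this yields a global measure-preserving flow for arbitrary intensities. It extends Donati's theorem from the Euler equation to the whole quasi-geostrophic family, with no regularity of the boundary. The strength of the singularity enters the flux estimate only through the degree of a Taylor polynomial, which is why it does not affect the rate in \eqref{rate}.

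Two questions are left open. The first is whether escape to infinity in finite time is improbable in domains of infinite area, in particular when some group of vortices is neutral. The second is whether \eqref{thick} can be dropped, so as to allow arbitrary families of small holes.

\end{document}
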